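# Approximate Interval Decomposition of Persistence Modules over a Principal Ideal Domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a field, every finitely presented persistence module is a direct sum of interval modules. Luo and Henselman-Petrusek showed that over a principal ideal domain (PID) this holds exactly when all structure maps have free cokernels. Arbitrarily small perturbations destroy that condition. We prove a structure theorem that tolerates noise. Up to a universal constant, the interleaving distance from a module to the direct sums of interval modules is the larger of two numbers: the lifetime of the torsion in its cokernels, and the greatest bottleneck distance between its barcodes over different fields. The constant does not depend on the ring or on the size of the module, and neither number can be omitted. A chain-level version gives an approximate Barannikov normal form over $\mathbb Z$, with cycle representatives that serve all fields at once. Over $\mathbb Z$, both decompositions can be computed in polynomial time, with error within a constant factor of the optimum.

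## 1 Introduction

A *persistence module* over a ring $R$ is a functor $f:(\mathbb R,\le)\to R\text{-Mod}$. When $R$ is a field, the use of such modules in data analysis rests on two theorems. A finitely presented module splits into interval modules, and the resulting barcode changes little when the module is perturbed.

Integer homology carries more information, but the first theorem fails for it. Luo and Henselman-Petrusek [10] proved that a pointwise free and finitely generated module over a PID splits into intervals if and only if every structure map has a free cokernel. Obayashi and Yoshiwaki [13] related the freeness of relative homology to independence of the coefficient field. These criteria are exact, and they are sensitive to noise.

**Example 1.** Let $f$ equal $\mathbb Z$ on $[0,\varepsilon)$ and on $[\varepsilon,1)$, with multiplication by $2$ between the two pieces, and let it vanish elsewhere. Then $f$ has no interval decomposition. Yet it is $\varepsilon$-interleaved with the interval module on $[\varepsilon,1)$.

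A module computed from data is known only up to an interleaving. Its distance from the decomposable modules is therefore the quantity of interest. Define
$$\rho(f)=\inf\{d_I(f,g): g\text{ is a finite direct sum of interval modules over }R\}.$$

**Problem 1.** Determine $\rho(f)$ from computable invariants of $f$.

**Problem 2.** Construct a direct sum of interval modules that is nearly as close to $f$ as possible.

We solve both problems up to a universal constant. Throughout, $R$ is a PID and persistence modules are finitely presented. They may have torsion.

For $s\le t$, let $T_f(s,t)$ be the torsion submodule of the cokernel of $f(s\le t)$. The structure maps induce maps $T_f(s,t)\to T_f(s',t')$ for $s\le s'$ and $t\le t'$. Define the *torsion lifetime* and the *field discrepancy* of $f$ by
$$\tau(f)=\inf\{\varepsilon\ge0: T_f(s,t)\to T_f(s+\varepsilon,t+\varepsilon)\text{ is zero for all }s\le t\},$$
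$$\delta(f)=\sup_{F,F'}d_B(f\otimes F,\ f\otimes F').$$
Here $F,F'$ range over the fields that are $R$-algebras, and $d_B$ is the bottleneck distance. The criterion of [10] is the condition $\tau(f)=0$.

**Theorem 1 (Main theoretical result).** *For every persistence module $f$ over a PID,*
$$\tfrac12\max\{\tau(f),\delta(f)\}\ \le\ \rho(f)\ \le\ 45\max\{\tau(f),\delta(f)\}.$$

The upper bound is the substance of the theorem. It produces one interleaving, defined over $R$, from matchings that are given separately for each prime and need not be compatible.

There is also a version for a filtered chain complex $C=(C^t)_{t\in\mathbb R}$. Call a homogeneous basis of $C$ *normal* if the boundary matrix in that basis is a $0$–$1$ matrix with at most one nonzero entry in each row and column. The *defect* of the basis is the infimum of all $D\ge 0$ such that, for every $t$, the basis vectors lying in $C^{t+D}$ span a module containing $C^t$. A normal basis of defect zero is a Barannikov basis [1], the object underlying the standard persistence algorithm over a field.

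Let $\nu(C)$ be the infimum of the defects of normal bases, with $\nu(C)=\infty$ if there are none. Define $\eta(C)$ as we defined $\tau$, with $T_f(s,t)$ replaced by the torsion of $H_*(C^t/C^s)$. Put
$$\Delta(C)=\sup_{k,F,F'}d_B\big(H_k(C\otimes F),H_k(C\otimes F')\big).$$

**Theorem 2 (Approximate normal form).** *For every filtered chain complex $C$ over a PID,*
$$\max\{\eta(C),\Delta(C)\}\ \le\ \nu(C)\ \le\ 133\max\{\eta(C),\Delta(C)\}.$$

**Theorem 3 (Main computational result).** *Let $R=\mathbb Z$, and let $f$ or $C$ be given by integer matrices, with critical values in $\{0,\dots,m\}$. In time polynomial in $m$ and the bit size of the input, Algorithm 1 returns a direct sum of interval modules $g$ and a $180\rho(f)$-interleaving of $f$ with $g$, or reports that $\rho(f)=\infty$. For a complex, it returns a normal basis of defect at most $266\nu(C)$, or reports that $\nu(C)=\infty$.*

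When $\tau(f)=0$, also $\delta(f)=0$, so one might expect a single invariant to suffice. It does not, and we determine the cost of using only one.

**Theorem 4.** *Let $d=\max_a\operatorname{rank}f_a$.*

1. *We have $\rho(f)\le(16\lceil\log_2(d+2)\rceil+1)\,\tau(f)$.*
2. *If $f$ is pointwise free, then $\rho(f)\le45(2d+3)\,\delta(f)$.*
3. *Suppose that $R$ is not a field. For each $n\ge1$ there is a pointwise free module with $d\le4^n$, $\tau\le1$ and $\rho\ge(n+1)/2$. There is another with $d=n$, $\delta\le1$ and $\rho\ge(n-1)/2$.*

### 1.1 Contributions

We characterize the modules and the filtered complexes over a PID that are close to having a barcode, with constants independent of their size. We construct the approximating barcodes and their integer representatives. No freeness assumption on homology is made, and filtrations need not be simplex-wise. We do not claim that the numerical constants are optimal.

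### 1.2 Organization

Section 2 contains background and related work, and Section 3 contains applications. Sections 4 and 5 prove the lower and upper bounds in Theorems 1 and 2. Section 6 gives the algorithm, and Section 7 concludes. Appendix A proves Theorem 4.

## 2 Background

### 2.1 Persistence modules and filtered complexes

A module $f$ is *finitely presented* if each $f_a$ is finitely generated and there are *critical values* $t_0<\dots<t_m$ with the following properties. We have $f_a=0$ for $a<t_0$, and the structure maps within each $[t_i,t_{i+1})$ and within $[t_m,\infty)$ are isomorphisms. For $b<e\le\infty$, the *interval module* $I_R^{b,e}$ is $R$ on $[b,e)$, with identity maps, and is zero elsewhere.

An *$\varepsilon$-interleaving* of $f$ and $g$ consists of natural maps $f_a\to g_{a+\varepsilon}$ and $g_a\to f_{a+\varepsilon}$ whose two composites are structure maps. The infimum of such $\varepsilon$ is $d_I(f,g)$. A partial matching of two barcodes has *cost at most $\varepsilon$* if matched endpoints differ by at most $\varepsilon$ and unmatched bars have length at most $2\varepsilon$. The least cost is $d_B$.

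We use the isometry theorem: over a field, $d_I=d_B$ for finitely presented modules [2, 4, 9]. Over any ring, a matching of cost $\varepsilon$ gives an $\varepsilon$-interleaving of the corresponding direct sums of intervals, one summand at a time.

Let $Q$ be the fraction field of $R$. The *test fields* are $Q$ and the fields $R/(p)$, for $p$ prime. Every field that is an $R$-algebra extends a test field, and field extension preserves barcodes. So only test fields need be considered.

A *filtered chain complex* is a finitely generated free chain complex $C$ with an increasing, right-continuous family of subcomplexes $C^t$. We require each $C^t$ to be a direct summand as a module, to be $0$ for small $t$, and to be $C$ for large $t$. The cellular chains of a filtered finite CW complex are an example.

### 2.2 Saturated submodules

A *lattice* is a finitely generated free $R$-module $W$. For $X\subseteq W$, put
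$$\operatorname{sat}X=\{w\in W:qw\in X\text{ for some }q\ne0\}.$$
The submodule $X$ is *saturated* if $X=\operatorname{sat}X$, or equivalently if it is a direct summand. Intersections of saturated submodules are saturated, but sums need not be. A chain of saturated submodules is finite, since distinct members have distinct ranks.

The following lemma restates the construction of [10, Appendix A] for two chains in one lattice.

**Lemma 1.** *Take two chains of saturated submodules of $W$, and suppose that $A+B$ is saturated for every $A$ in the first and $B$ in the second. Then some basis of $W$ contains a basis of every member of both chains.*

*Proof.* Adjoin $0$ and $W$ to the chains, enumerate them as $(A_i)$ and $(B_j)$ with $A_0=B_0=0$, and put $K_{ij}=A_i\cap B_j$. For $i,j\ge1$,
$$K_{ij}\cap(A_{i-1}+B_{j-1})=K_{i-1,j}+K_{i,j-1}.$$
The quotient of $K_{ij}$ by this submodule embeds in the free module $W/(A_{i-1}+B_{j-1})$. Hence the submodule has a complement $U_{ij}$ in $K_{ij}$. By induction, $K_{ij}=\sum_{i'\le i,\,j'\le j}U_{i'j'}$. The sum of all the $U_{ij}$ is direct, because the lexicographically last nonzero term of a relation would lie in $U_{ij}\cap(A_{i-1}+B_{j-1})=0$. Take the union of bases of the $U_{ij}$. ∎

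### 2.3 Related work

The criterion of [10] has been extended to arbitrary totally ordered index sets [11], and to Noetherian rings and zigzags [17]. Pushkar and Tyomkin [15] study how Barannikov forms of integral complexes depend on the field. Boissonnat and Maria [3] compute barcodes over several fields at once. Dey and Tinarrage [6] do so over all fields, and they describe how torsion alters a barcode by comparing the three modules that also appear in Section 5.5. All of these works concern exact decompositions or exact barcodes.

Patel [14] and McCleary and Patel [12] prove stability for generalized persistence diagrams, bounding differences of invariants by the interleaving distance. Theorem 1 goes in the converse direction. We know of no earlier result that constructs integral interleavings from such invariants of an arbitrary module.

Three ideas in our proof have precedents. Comparing point counts in nested boxes comes from the Box Lemma of Cohen-Steiner, Edelsbrunner and Harer [5]. Solving local problems on a grid and assembling the solutions is a method of controlled algebra [16]. Borrowing nearby generators, where one would like to add new ones, is analogous to the removal of ancillas in [7]. We use no theorem from these three papers.

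## 3 Motivating Applications

### 3.1 An isometry theorem up to torsion

**Corollary 1.** *For all $f$ and $g$,*
$$d_B(f\otimes Q,g\otimes Q)\le d_I(f,g)\le d_B(f\otimes Q,g\otimes Q)+2\rho(f)+2\rho(g).$$
*If $g$ is a direct sum of intervals and $\mu=\max\{\tau(f),\sup_Fd_B(f\otimes F,g\otimes F)\}$, then $\mu/2\le d_I(f,g)\le181\mu$.*

*Proof.* Interleavings survive tensoring, which gives the first inequality. Let $f'$ and $g'$ be direct sums of intervals. Then
$$d_I(f',g')\le d_B(f'\otimes Q,g'\otimes Q)\le d_B(f\otimes Q,g\otimes Q)+d_I(f,f')+d_I(g,g'),$$
and the triangle inequality gives the second. In the last assertion we have $\delta(f)\le2\mu$, so $\rho(f)\le90\mu$ by Theorem 1. The lower bound follows from tensoring and from $\tau(f)\le2\rho(f)$. ∎

Thus the integral distance from an arbitrary module to a prescribed barcode is determined, up to a constant, by torsion lifetime and bottleneck distances over fields.

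### 3.2 Field choice and universal cycle representatives

In [10, Section 3.3], a *universal cycle basis* is a family of integer cycles that represents the barcode over every field. It cannot exist once two fields give different barcodes, however slightly. Theorem 2 supplies a substitute.

**Corollary 2.** *Let $C$ be the integral chain complex of a filtered finite CW complex, and let $\varepsilon>\max\{\eta(C),\Delta(C)\}$. There is a filtration $\widetilde C$ of the same chain complex with*
$$\widetilde C^t\subseteq C^t\subseteq\widetilde C^{t+133\varepsilon}$$
*whose barcodes are the same over all fields, and which has a universal cycle basis in every degree.*

*Proof.* Take a normal basis of defect less than $133\varepsilon$, and let $\widetilde C^t$ be spanned by its vectors in $C^t$. The filtered complex $\widetilde C$ is a direct sum of pieces $\langle z\rangle$ and $\langle y,z\rangle$, with $\partial z=0$ and $\partial y=z$. This decomposition survives tensoring with any field. The cycles $z$ whose bars are nonempty form the required basis. ∎

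The new filtration is algebraic and need not come from a filtration by cells. Each $z$ is nevertheless a cycle of the original space at its birth time, and it bounds there at its death time.

## 4 Proof of Theorems 1 and 2: Necessity

Let $f$ be $\varepsilon$-interleaved with a direct sum of intervals $g$. The map $T_f(s,t)\to T_f(s+2\varepsilon,t+2\varepsilon)$ factors through $T_g(s+\varepsilon,t+\varepsilon)=0$. Hence $\tau(f)\le2\varepsilon$. The barcode of each $f\otimes F$ is within $\varepsilon$ of that of $g\otimes F$, which is independent of $F$. Hence $\delta(f)\le2\varepsilon$.

Next, let $D$ exceed the defect of a normal basis of $C$, and define $\widetilde C$ as in Corollary 2. Then $\widetilde C^t\subseteq C^t\subseteq\widetilde C^{t+D}$. The map $H_*(C^t/C^s)\to H_*(C^{t+D}/C^{s+D})$ factors through the free module $H_*(\widetilde C^{t+D}/\widetilde C^{s+D})$, so $\eta(C)\le D$. The filtrations $t\mapsto C^t$ and $t\mapsto\widetilde C^{t+D/2}$ are $D/2$-interleaved, and the second has field-independent barcodes. So $\Delta(C)\le D$. ∎

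## 5 Proof of Theorems 1 and 2: Sufficiency

We encode $f$ by two filtrations of a lattice and move both until Lemma 1 applies. We first solve the problem near one pair of parameter values, and then glue the local solutions.

### 5.1 Two filtrations

A *presentation* of $f$ consists of a lattice $W$, an increasing right-continuous family of saturated submodules $A_x$, and surjections $\pi_x:A_x\to f_x$ that are natural in $x$. We require $A_x=0$ for small $x$ and $A_x=W$ for large $x$. To obtain one, choose a lattice $W_i$ surjecting onto each $f_{t_i}$, and put $A_x=\bigoplus_{t_i\le x}W_i$.

Given a presentation, let $B_x\subseteq A_x$ be the preimage of the torsion submodule of $f_x$. The $B_x$ are saturated and increasing. The module $\bar f_x=A_x/B_x$ is $f$ modulo torsion.

**Lemma 2.** *Suppose that $T_f(s,t)\to T_f(s+1,t+1)$ is zero for all $s\le t$. Then $B_x\subseteq\ker\pi_{x+1}$, the modules $f$ and $\bar f$ are $1$-interleaved, and*
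$$\operatorname{sat}(A_s+B_t)\subseteq A_{s+1}+B_{t+1}\qquad\text{for all }s,t.\tag{1}$$

*Proof.* Taking $s$ very small shows that the torsion of $f_x$ dies in $f_{x+1}$. This proves the first assertion. It also gives maps $\bar f_x\to f_{x+1}$, which together with the quotient maps yield the interleaving.

If $s\ge t$, then $A_s+B_t=A_s$ is saturated. Otherwise let $w\in\operatorname{sat}(A_s+B_t)\subseteq A_t$. The class of $\pi_t(w)$ lies in $T_f(s,t)$, so $\pi_{t+1}(w)\in\pi_{t+1}(A_{s+1})$. Thus $w\in A_{s+1}+\ker\pi_{t+1}\subseteq A_{s+1}+B_{t+1}$. ∎

We assume (1) in Sections 5.2 and 5.3.

### 5.2 Corners

**Definition 1.** A *corner of size $L$ at $(a,c)\in\mathbb Z^2$* is a pair of saturated submodules $X,Y$ such that
$$A_a\subseteq X\subseteq A_{a+L},\qquad B_c\subseteq Y\subseteq B_{c+L},\qquad X+Y\text{ is saturated}.$$

Fix $(a,c)$. For $h\in\mathbb Z$, write
$$A^h=A_{a+h},\qquad B^h=B_{c+h},\qquad K_h=A^h\cap B^h,\qquad S_h=\operatorname{sat}(A^h+B^h).$$
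A *corner between levels $h$ and $l$* means a corner of size $l-h$ at $(a+h,c+h)$.

For $h\le l$, consider the natural map of lattices
$$\varphi_{h,l}:K_l\to W/S_h.$$
Let $r(h,l)$ be its rank, and let $u(h,l)$ be the number of its elementary divisors that are units. Smith normal form gives two facts:

- $u(h,l)$ is the minimum of $\operatorname{rank}(\varphi_{h,l}\otimes F)$ over the test fields $F$.
- There are $u(h,l)$ elements of $K_l$ whose images extend to a basis of $W/S_h$.

We write $X^\perp$ for the annihilator of $X$ in $W^*=\operatorname{Hom}(W,R)$.

**Lemma 3 (Duality).** *Let $X\subseteq X'$ and $Y\subseteq Y'$ satisfy $\operatorname{sat}(X+Y)\subseteq X'+Y'$. Then $\operatorname{sat}(X'^\perp+Y'^\perp)\subseteq X^\perp+Y^\perp$. In particular, if $X+Y$ is saturated, then so is $X^\perp+Y^\perp$.*

*Proof.* A functional $\lambda\in\operatorname{sat}(X'^\perp+Y'^\perp)$ vanishes on $X'\cap Y'$. So $\mu(x+y)=\lambda(y)$ defines a functional on $X'+Y'$. Restrict $\mu$ to the direct summand $\operatorname{sat}(X+Y)$, and extend the restriction to $W$. Then $\mu\in X^\perp$ and $\lambda-\mu\in Y^\perp$. ∎

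The next lemma is the main step. The obstruction to a corner has rank at most $r(h-1,h)$, and it can be removed with that many generators borrowed from nearby levels.

**Lemma 4 (Borrowing).** *Let $h\le l$.*

1. *If $r(h-1,h)\le u(h,l)$, there is a corner between levels $h-1$ and $l$.*
2. *If $r(l,l+1)\le u(h,l)$, there is a corner between levels $h$ and $l+1$.*

*Proof.* *Part 1.* The module $S_{h-1}$ is free, and it lies in $A^h+B^h$ by (1). So there is a linear map $\gamma:S_{h-1}\to B^h$ with $s-\gamma(s)\in A^h$ for all $s$. Let $\bar\gamma:S_{h-1}\to W/S_{h-1}$ be the induced map, and let $j$ be its rank.

Given $s\in S_{h-1}$, write $qs=\alpha+\beta$ with $q\ne0$, $\alpha\in A^{h-1}$ and $\beta\in B^{h-1}$. Then
$$q\gamma(s)-\beta=\alpha-q\,(s-\gamma(s))\in K_h .$$
Thus $q\bar\gamma(s)$ lies in the image of $\varphi_{h-1,h}$, and $j\le r(h-1,h)\le u(h,l)$.

The image of $\bar\gamma$ is free, so we may write $S_{h-1}=\ker\bar\gamma\oplus\langle s_1,\dots,s_j\rangle$. Choose $k_1,\dots,k_j\in K_l$ whose images extend to a basis of $W/S_h$. Put
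$$y_i=\gamma(s_i)+k_i\in B^l,\qquad S=S_{h-1}+\langle y_1,\dots,y_j\rangle .$$

The module $S$ is saturated. Indeed, suppose that $qw=s+\sum q_iy_i$ with $q\ne0$ and $s\in S_{h-1}$. Since $y_i\equiv k_i$ modulo $S_h$, the element $q$ divides every $q_i$. Then $w-\sum(q_i/q)y_i\in\operatorname{sat}S_{h-1}=S_{h-1}$.

Put $X=S\cap A^l$ and $Y=S\cap B^l$. These are saturated, and they contain $A^{h-1}$ and $B^{h-1}$ respectively. We have $y_i\in Y$ and $s_i-y_i=(s_i-\gamma(s_i))-k_i\in X$. For $s\in\ker\bar\gamma$, we have $\gamma(s)\in Y$ and $s-\gamma(s)\in X$. Hence $X+Y=S$.

*Part 2.* Part 1 used only that $(A^i)$ and $(B^i)$ are increasing families of saturated submodules with $S_{i-1}\subseteq A^i+B^i$. By Lemma 3, the families $((A^{-i})^\perp)$ and $((B^{-i})^\perp)$ in $W^*$ have the same properties. Their intersection at level $i$ is $S_{-i}^\perp$, and their saturated sum is $K_{-i}^\perp$. Their map with indices $(i,i')$ is therefore the transpose of $\varphi_{-i',-i}$, and it has the same elementary divisors.

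Part 1 now gives a dual corner between levels $-l-1$ and $-h$. Its annihilators form the required corner, by Lemma 3. ∎

### 5.3 Existence of corners

If $c\le a+L$, then $(A_{a+L},B_c)$ is a corner of size $L$ at $(a,c)$, because $B_c\subseteq A_{a+L}$. So suppose that $c>a+L$.

For $0\le h\le l\le L$ and a test field $F$, let $n_F(h,l)$ count the bars of $\bar f\otimes F$ with birth in $(a+h,a+l]$ and death in $(c+h,c+l]$.

**Lemma 5.** *We have $n_Q(h,l)=r(h,l)$. For every test field $F$, we have $n_F(h,l)\le\operatorname{rank}(\varphi_{h-1,l+1}\otimes F)$.*

*Proof.* Let a subscript $F$ denote tensoring with $F$. By Lemma 1 over $F$, the two filtrations of $W_F$ have a common basis. A basis vector that enters the first filtration at $b$ and the second at $e>b$ contributes the bar $[b,e)$ to $\bar f\otimes F$. Since $c>a+L$, it follows that $n_F(h,l)$ is the rank of
$$A^l_F\cap B^l_F\longrightarrow W_F/(A^h_F+B^h_F).\tag{2}$$
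For $F=Q$ this map is $\varphi_{h,l}\otimes Q$, and both assertions follow.

Let $F=R/(p)$. An element of $A^l_F\cap B^l_F$ has lifts $\alpha\in A^l$ and $\beta\in B^l$, with $\alpha-\beta=pw$ for some $w$. Then $w\in S_l$, so (1) gives $w=\alpha'-\beta'$ with $\alpha'\in A^{l+1}$ and $\beta'\in B^{l+1}$. The element $\alpha-p\alpha'=\beta-p\beta'$ is another lift, and it lies in $K_{l+1}$.

So the source of (2) lies in the image of $K_{l+1}$. Also, by (1), the target of (2) is a quotient of $(W/S_{h-1})_F$. The inequality follows. ∎

**Proposition 1.** *Suppose that $d_B(\bar f\otimes Q,\bar f\otimes F)\le2$ for every test field $F$. Then there is a corner of size $11$ at every $(a,c)\in\mathbb Z^2$.*

*Proof.* We may assume that $c>a+11$. Let $h\in\{4,8\}$. The bars counted by $n_Q(h-1,h)$ are longer than $4$. A matching of cost at most $2$ therefore sends them injectively to bars counted by $n_F(h-3,h+2)$. Apply Lemma 5 and take the minimum over $F$. This gives $r(h-1,h)\le u(h-4,h+3)$, that is,
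$$r(3,4)\le u(0,7)\qquad\text{and}\qquad r(7,8)\le u(4,11).$$
One of $r(3,4)$ and $r(7,8)$ is no larger than the other. Consequently
$$r(3,4)\le u(4,11)\qquad\text{or}\qquad r(7,8)\le u(0,7).\tag{3}$$
In either case Lemma 4 gives a corner between levels $0$ and $11$. ∎

### 5.4 Gluing corners

**Lemma 6.** *Let $X_0\subseteq X_1\subseteq X_2$ be saturated, and let $\mathcal Y$ be a chain of saturated submodules. Suppose that*
$$\operatorname{sat}(X_0+Y)\subseteq X_1+Y\quad\text{and}\quad\operatorname{sat}(X_1+Y)\subseteq X_2+Y\qquad\text{for all }Y\in\mathcal Y .$$
*Then there is a saturated $X$ with $X_0\subseteq X\subseteq X_2$ such that $X+Y$ is saturated for all $Y\in\mathcal Y$.*

*Proof.* The hypotheses also hold for $Y=0$ and $Y=W$, so we may write the chain as $0=Y_0\subseteq\dots\subseteq Y_n=W$. Define
$$V_j=\operatorname{sat}(X_0+Y_j),\qquad P_j=V_j\cap\operatorname{sat}(X_1+Y_{j-1}).$$
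These are saturated, and $V_{j-1}\subseteq P_j\subseteq V_j$.

Since $P_j\subseteq X_2+Y_{j-1}$ and $Y_{j-1}\subseteq V_{j-1}$, a basis of $P_j/V_{j-1}$ lifts to $X_2\cap P_j$. Hence $P_j=V_{j-1}\oplus U_j$ with $U_j\subseteq X_2$. Write also $V_j=P_j\oplus U'_j$. Then
$$W=X_0\oplus\bigoplus_{j=1}^n(U_j\oplus U_j').$$
Put $X=X_0\oplus U_1\oplus\dots\oplus U_n$.

We claim that $V_j\subseteq X+Y_j$. This is clear for $j=0$. For $j>0$, write $v\in V_j$ as $x+y$ with $x\in X_1$ and $y\in Y_j$. Then $x\in X_1\cap V_j\subseteq P_j=V_{j-1}+U_j$, and the claim follows by induction.

Therefore $X+Y_j=X+V_j=X\oplus U'_1\oplus\dots\oplus U'_j$, which is a direct summand of $W$. ∎

**Proposition 2.** *Suppose that there is a corner of size $L\ge1$ at every point of $\mathbb Z^2$. Then $W$ has a basis, with labels $b(v)\in\mathbb Z$ and $e(v)\in\mathbb Z\cup\{\infty\}$, such that the modules $A'_x=\langle v:b(v)\le x\rangle$ and $B'_x=\langle v:e(v)\le x\rangle$ satisfy*
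$$A_{x-2L}\subseteq A'_x\subseteq A_{x+2L},\qquad B_{x-4L}\subseteq B'_x\subseteq B_{x+4L}\qquad(x\in\mathbb R).\tag{4}$$

*Proof.* *Step 1: combining two corners.* Fix $a,c\in2L\mathbb Z$. Take a corner $(X_1,Y_1)$ at $(a,c+L)$ and a corner $(X_2,Y_2)$ at $(a+L,c)$. Then $Y_2\subseteq Y_1$. Put
$$Y=Y_{a,c}=\operatorname{sat}\big(Y_2+(Y_1\cap A_{a+L})\big).$$
We have $B_c\subseteq Y\subseteq Y_1\subseteq B_{c+2L}$. We claim that
$$\operatorname{sat}(A_a+Y)\subseteq A_{a+L}+Y,\qquad\operatorname{sat}(A_{a+L}+Y)\subseteq A_{a+2L}+Y.\tag{5}$$

The saturated module $X_2+Y_2$ contains $A_{a+L}$ and $Y$, and it is contained in $A_{a+2L}+Y$. This proves the second inclusion.

For the first, suppose that $qw=\alpha+y'$ with $q\ne0$, $\alpha\in A_a$ and $y'\in Y$. Since $X_1+Y_1$ is saturated, $w=x+y$ with $x\in X_1$ and $y\in Y_1$. Then
$$qy-y'=\alpha-qx\in Y_1\cap A_{a+L}\subseteq Y.$$
So $y\in Y$, and $w\in A_{a+L}+Y$.

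*Step 2: moving the first filtration.* For fixed $a\in2L\mathbb Z$, the modules $Y_{a,c}$ with $c\in2L\mathbb Z$ form a chain. By (5) and Lemma 6, there is a saturated $A'_a$ between $A_a$ and $A_{a+2L}$ such that every $A'_a+Y_{a,c}$ is saturated. It follows that
$$\operatorname{sat}(A'_a+B_c)\subseteq A'_a+Y_{a,c}\subseteq A'_a+B_{c+2L}\qquad(a,c\in2L\mathbb Z).$$

*Step 3: moving the second filtration.* The $A'_a$ form a chain. For $c\in4L\mathbb Z$, apply Lemma 6 to this chain and to $B_c\subseteq B_{c+2L}\subseteq B_{c+4L}$. We obtain a saturated $B'_c$ between $B_c$ and $B_{c+4L}$ such that every $A'_a+B'_c$ is saturated. The $B'_c$ also form a chain.

Lemma 1 now gives a common basis of the two new chains. Let $b(v)$ be the least $a\in2L\mathbb Z$ with $v\in A'_a$. Let $e(v)$ be the least $c\in4L\mathbb Z$ with $v\in B'_c$, or $\infty$ if there is none. For real $x$, the modules $A'_x$ and $B'_x$ are then obtained by rounding $x$ down to the respective grids. This gives (4). ∎

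### 5.5 Completion of the proofs

**Lemma 7.** *Suppose that the hypothesis of Lemma 2 holds and that corners of size $L\ge1$ exist everywhere. Then $f$ is $(4L+1)$-interleaved with a direct sum of interval modules.*

*Proof.* In the notation of Proposition 2, put $g_x=(A'_x+B'_x)/B'_x$. This module is the direct sum of the $I_R^{b(v),e(v)}$ over all $v$ with $b(v)<e(v)$. By (4), the identity of $W$ induces a $4L$-interleaving of $g$ with $\bar f_x=(A_x+B_x)/B_x$. Compose it with the interleaving of Lemma 2. ∎

*Proof of the upper bound in Theorem 1.* Let $\varepsilon>\max\{\tau(f),\delta(f)\}$, and rescale the parameter so that $\varepsilon=1$. Lemma 2 applies, so $\bar f\otimes F$ and $f\otimes F$ are $1$-interleaved. Since $\bar f\otimes Q=f\otimes Q$ and $\delta(f)<1$, the hypothesis of Proposition 1 holds. Lemma 7 with $L=11$ gives $\rho(f)\le45\varepsilon$. ∎

*Proof of the upper bound in Theorem 2.* Let $\varepsilon>\max\{\eta(C),\Delta(C)\}$, and rescale so that $\varepsilon=1$. Fix a degree $k$, and let $f_x=H_k(C^x)$. Present $f$ by the lattice $W$ of all $k$-cycles, with $A_x=W\cap C^x$. The cokernel of $f(s\le t)$ embeds naturally in $H_k(C^t/C^s)$, so Lemma 2 applies.

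The universal coefficient theorem gives natural exact sequences
$$0\to f_x\otimes F\to H_k(C^x\otimes F)\to\operatorname{Tor}(H_{k-1}(C^x),F)\to0 .$$
The torsion of $H_{k-1}(C^x)$ dies by time $x+1$. Hence the structure map out of $H_k(C^x\otimes F)$ lands in $f_{x+1}\otimes F$. Consider the natural maps
$$H_k(C^x\otimes F)\to f_{x+1}\otimes F\to\bar f_{x+1}\otimes F,\qquad \bar f_x\otimes F\to f_{x+1}\otimes F\to H_k(C^{x+1}\otimes F).$$
Their composites are structure maps, so they form a $1$-interleaving. Since $\bar f\otimes Q=H_k(C\otimes Q)$ and $\Delta(C)<1$, Proposition 1 applies. Proposition 2 then gives a basis of $W$ satisfying (4) with $L=11$.

By Lemma 2, $\partial C_{k+1}^x\subseteq B_x\subseteq\partial C^{x+1}_{k+1}$. So the vectors $v$ with $e(v)<\infty$ form a basis of $\partial C_{k+1}$. For each of them we can choose $y_v\in C^{e(v)+45}_{k+1}$ with $\partial y_v=v$. The $y_v$ form a basis of a complement to the $(k+1)$-cycles. Thus the vectors $v$ and $y_v$, over all degrees, form a normal basis of $C$.

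To bound its defect, let $w\in C^t$ be homogeneous. Then $\partial w\in B_t\subseteq B'_{t+44}$. Subtracting a combination of vectors $y_v\in C^{t+89}$ from $w$ leaves a cycle in $C^{t+89}$. That cycle lies in the module $A'_{t+111}$ of its degree, whose basis vectors lie in $C^{t+133}$. The defect is therefore at most $133\varepsilon$. ∎

## 6 Algorithm

The construction needs neither the value of $\delta(f)$ nor the list of primes at which the barcode changes. It needs only the inequalities (3), which can be read from Smith normal forms.

**Algorithm 1 (Approximate interval decomposition).**

1. Form a presentation of $f$ and the filtrations $A$ and $B$.
2. If every $T_f(s,t)$ is zero, then $f=\bar f$ and every $A_s+B_t$ is saturated. Return the exact decomposition given by Lemma 1.
3. For $\varepsilon=1,2,\dots,m+2$, rescale the parameter by $1/\varepsilon$. Test the hypothesis of Lemma 2, and test (3) at every $(a,c)$ with $c>a+11$.
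4. At the first $\varepsilon$ that passes, construct corners by Lemma 4 and glue them by Proposition 2. Return the module and the interleaving of Lemma 7.
5. If no $\varepsilon$ passes, report that $\rho(f)=\infty$.

For a complex, run the tests in all degrees with a common $\varepsilon$, using the presentations by cycles. Then lift the basis as in Section 5.5. If step 2 applies in all degrees, the same lifting gives a basis of defect zero.

*Proof of Theorem 3.* Put $\mu=\max\{\tau(f),\delta(f)\}$, or $\mu=\max\{\eta(C),\Delta(C)\}$ for a complex. By Section 5, every $\varepsilon>\mu$ passes the tests. Any $\varepsilon$ that passes yields a $45\varepsilon$-interleaving, or a normal basis of defect at most $133\varepsilon$.

Suppose that $\mu$ is finite. Then the last term of the module, or the homology of the whole complex, is torsion-free. Since the critical values lie in $[0,m]$, a shift by $m+1$ kills all the torsion in question, and every finite bottleneck distance is at most $m$. So $\mu\le m+1$, and step 5 is reached only when $\mu=\infty$.

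If step 2 does not apply, then $\mu\ge1$, because a shift by less than $1$ acts isomorphically on $T_f(s,t)$ for integers $s,t$. The first successful value thus satisfies $\varepsilon\le\mu+1\le2\mu$. The lower bounds in Theorems 1 and 2 give $45\varepsilon\le180\rho(f)$ and $133\varepsilon\le266\nu(C)$.

It remains to bound the running time. The filtrations are constant on either side of $[0,m]$, so only $O(m^2)$ distinct tests and corners occur for each $\varepsilon$. Sums, intersections, saturations, complements and lifts of lattices reduce to Smith normal form with transformation matrices. Over $\mathbb Z$, this has polynomial bit complexity [8].

These operations are nested only to a bounded depth. Each corner is computed directly from $A$ and $B$. In Lemmas 1 and 6, each $U_{ij}$ or $U_j$ is computed directly from the given chains, independently of the others. Hence all intermediate matrices have polynomial bit size, and the total time is polynomial. ∎

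## 7 Conclusion

There are exactly two obstructions, up to a universal constant, to approximating a persistence module over a PID by a barcode. One is long-lived torsion, and the other is disagreement between fields. When both are small, one integral basis describes the persistent homology over all fields to comparable accuracy. Over $\mathbb Z$, such a basis can be found in polynomial time.

### 7.1 Future directions

We do not know the best constants in Theorems 1 and 2, or the complexity of computing $\rho(f)$ exactly. Algorithm 1 is not optimized, and it would be useful to obtain its output from a single matrix reduction. It is also natural to seek an approximate version of the zigzag criterion of [17].

## Appendix A. Proof of Theorem 4

### A.1 Torsion lifetime alone

We use the notation of Section 5.2.

**Lemma 8.** *Assume (1). For $h\le l$, we have $u(h-1,l+1)\ge2r(h,l)-r(h-1,l+1)$.*

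*Proof.* Let $w\in\operatorname{sat}(K_l+S_{h-1})$. Then $w$ lies in both $\operatorname{sat}(A^l+B^{h-1})$ and $\operatorname{sat}(A^{h-1}+B^l)$. By (1), $w=\alpha+\beta=\alpha'+\beta'$ with $\alpha\in A^{l+1}$, $\beta\in B^h$, $\alpha'\in A^h$ and $\beta'\in B^{l+1}$. Since $\alpha-\alpha'=\beta'-\beta\in K_{l+1}$, we get $w\in K_{l+1}+S_h$.

Work in $W/S_{h-1}$. Let $I$ be the image of $K_{l+1}$, let $J$ be the saturation of the image of $K_l$, and put $N=\operatorname{sat}(I)\cap(S_h/S_{h-1})$. The previous paragraph and the inclusion $J\subseteq\operatorname{sat}I$ give $J\subseteq I+N$. Moreover,
$$\operatorname{rank}J\ge r(h,l),\qquad\operatorname{rank}N=r(h-1,l+1)-r(h,l+1)\le r(h-1,l+1)-r(h,l).$$
Since $J$ is saturated, its image keeps its rank over every test field $F$. Hence $\operatorname{rank}(\varphi_{h-1,l+1}\otimes F)\ge\operatorname{rank}J-\operatorname{rank}N$. ∎

To prove part 1, rescale so that a given $\varepsilon>\tau(f)$ equals $1$, and put $\ell=\lceil\log_2(d+2)\rceil$. By Lemma 7, it suffices to find a corner of size $4\ell$ at each $(a,c)$. We may assume that $c>a+4\ell$.

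Put $r_j=r(2\ell-j,2\ell+j)$ for $0\le j\le2\ell$. By Lemma 5, these numbers count rational bars in nested boxes, and $r_0=0$. All the bars counted contain $a+4\ell$, so $r_{2\ell}\le d$.

If $r_{j+2}\ge2r_j+1$ held for $j=0,2,\dots,2\ell-2$, then $r_{2\ell}\ge2^\ell-1>d$. So $r_{j+2}\le2r_j$ for one of these $j$. Put $h=2\ell-j-1$ and $l=2\ell+j+1$. The box counted by $r(h-1,h)$ lies in the box of $r_{j+2}$ and misses the box of $r_{j+1}$. With Lemma 8, this gives
$$r(h-1,h)\le r_{j+2}-r_{j+1}\le2r_j-r_{j+1}\le u(h,l).$$
Lemma 4 provides the corner. ∎

### A.2 Field discrepancy alone

Let $f$ be pointwise free, let $\varepsilon>\delta(f)$, and put $D=(2d+3)\varepsilon$. By Theorem 1, it suffices to show that $T_f(s,t)\to T_f(s+D,t+D)$ is zero. If $t-s\le D$, this map factors through $T_f(t,t)=0$. So suppose that $t-s>D$.

At most $d$ rational bars contain $t-\varepsilon$. Choose $s'\in[s,s+(2d+1)\varepsilon]$ at distance more than $\varepsilon$ from their births. Choose $t'\in[t,t+(2d+1)\varepsilon]$ at distance more than $\varepsilon$ from their deaths.

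Take a matching of cost at most $\varepsilon$ between the barcodes over $Q$ and over $R/(p)$. Any bar containing $[s',t']$ is longer than $2\varepsilon$, so it is matched. The rational member of its pair contains $t-\varepsilon$. By the choice of $s'$ and $t'$, both members then contain $[s',t']$.

Thus $f(s'\le t')$ has the same rank over all test fields, and $T_f(s',t')=0$. The map in question factors through this module. This proves part 2. ∎

### A.3 Sharpness

Fix a prime $p$ of $R$ and an integer $n\ge1$. In both examples, a module defined at the integers is extended by $f_x=f_{\lfloor x\rfloor}$.

**Long-lived torsion with close barcodes.** Let $h$ equal $R$ at times $0,\dots,2n-1$ and vanish at other times, with multiplication by $p$ between consecutive nonzero terms. Put
$$f=h\oplus\bigoplus_{i=1}^{n-1}I_R^{i,2n-i}.$$
Then $d=n$. Over a test field other than $R/(p)$, the bars are $[i,2n-i)$ for $0\le i<n$. Over $R/(p)$, the bar with $i=0$ is replaced by bars of length $1$. Matching $i$ with $i+1$ shows that $\delta(f)\le1$.

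The map $T_h(0,n)\to T_h(n-1,2n-1)$ is multiplication by $p^{n-1}$ on $R/(p^n)$, which is nonzero. So $\tau(f)\ge n-1$, and $\rho(f)\ge(n-1)/2$.

**Short-lived torsion with distant barcodes.** Put $q_t=p^{(n+1)^{n-t}}$ for $0\le t\le n$. We construct lattices
$$E_{t,0}\subseteq\dots\subseteq E_{t,n+1}=\Lambda_t$$
and surjections $\pi:\Lambda_{t+1}\to\Lambda_t$ with the following properties:

- (i) $E_{t,i}\subseteq q_tE_{t,i+1}$ for $i\le n$;
- (ii) $\pi(E_{t+1,i})=E_{t,i}$;
- (iii) $\pi(\operatorname{sat}E_{t+1,i})\subseteq E_{t,i+1}$ for $i\le n$;
- (iv) $\operatorname{rank}E_{t,i}=\binom{t+i}{i}$.

Start with $E_{0,i}=q_0^{n+1-i}R$. Given stage $t$, write $q=q_{t+1}$, so that $q_t=q^{n+1}$. For $0\le j\le n$, put $D_j=q_t^{-1}E_{t,j}\subseteq E_{t,j+1}$. Let $\Lambda_{t+1}=\Lambda_t\oplus D_0\oplus\dots\oplus D_n$, with $\pi$ the first projection, and define
$$E_{t+1,i}=\{(x,y_0,\dots,y_n):\ x\in E_{t,i},\ \ y_j=x\text{ for }j\ge i,\ \ y_j\in q^{n+1-i}D_j\text{ for }j<i\}.$$

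Property (ii) is immediate. For (i), divide an element of $E_{t+1,i}$ by $q$. The quotient lies in $E_{t+1,i+1}$, because $x/q\in E_{t,i+1}$ and $y_i/q=x/q\in q^nD_i$, while the conditions on the other coordinates are clear. For (iii), the equation $y_i=x$ still holds on the saturation, and it forces $x\in D_i\subseteq E_{t,i+1}$. For (iv), the rank of $E_{t+1,i}$ is $\sum_{j\le i}\binom{t+j}{j}=\binom{t+1+i}{i}$.

Put $P_i=E_{n,0}\oplus\dots\oplus E_{n,i}$. Let $f$ be the sequence
$$P_0\hookrightarrow\dots\hookrightarrow P_n\to\Lambda_n\twoheadrightarrow\dots\twoheadrightarrow\Lambda_0\to0,$$
starting at time $0$, where the middle map adds the coordinates. It is pointwise free, with $d=\binom{2n+1}{n}\le4^n$.

The only cokernels that can have torsion are those of the maps $P_i\to\Lambda_t$, whose images are the $E_{t,i}$. By (iii), this torsion dies after one step. For $t=0$ the next target is zero. Hence $\tau(f)\le1$.

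The map $P_0\to\Lambda_0$ is nonzero, so the rational barcode contains $[0,2n+2)$. By (i), the map $P_n\to\Lambda_n$ vanishes modulo $p$. Every bar over $R/(p)$ therefore lies in $[0,n+1)$ or in $[n+1,2n+2)$. Hence $\delta(f)\ge n+1$ and $\rho(f)\ge(n+1)/2$. This completes part 3. ∎

## References

1. S. Barannikov, The framed Morse complex and its invariants. *Adv. Soviet Math.* 21 (1994).
2. U. Bauer, M. Lesnick, Induced matchings and the algebraic stability of persistence barcodes. *J. Comput. Geom.* 6 (2015).
3. J.-D. Boissonnat, C. Maria, Computing persistent homology with various coefficient fields in a single pass. *J. Appl. Comput. Topol.* 3 (2019).
4. F. Chazal, V. de Silva, M. Glisse, S. Oudot, *The Structure and Stability of Persistence Modules*. Springer (2016).
5. D. Cohen-Steiner, H. Edelsbrunner, J. Harer, Stability of persistence diagrams. *Discrete Comput. Geom.* 37 (2007).
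6. T. K. Dey, R. Tinarrage, Computing integral persistence efficiently. arXiv:2611.35324.
7. M. Freedman, J. Haah, M. B. Hastings, The group structure of quantum cellular automata. *Comm. Math. Phys.* 389 (2022).
8. R. Kannan, A. Bachem, Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix. *SIAM J. Comput.* 8 (1979).
9. M. Lesnick, The theory of the interleaving distance on multidimensional persistence modules. *Found. Comput. Math.* 15 (2015).
10. J. Luo, G. Henselman-Petrusek, Interval decomposition of persistence modules over a principal ideal domain. arXiv:2310.07971.
11. J. Luo, G. Henselman-Petrusek, Interval decomposition of infinite persistence modules over a principal ideal domain and field choice in persistent homology. arXiv:2511.07614.
12. A. McCleary, A. Patel, Bottleneck stability for generalized persistence diagrams. arXiv:1806.00170.
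13. I. Obayashi, M. Yoshiwaki, Field choice problem in persistent homology. *Discrete Comput. Geom.* 70 (2023).
14. A. Patel, Generalized persistence diagrams. *J. Appl. Comput. Topol.* 1 (2018).
15. P. Pushkar, M. Tyomkin, Enhanced Bruhat decomposition and Morse theory. arXiv:2012.05307.
16. F. Quinn, Ends of maps, I. *Ann. of Math.* 110 (1979).
17. N. Upegui Keagy, Projective constant decompositions of persistence modules over Noetherian rings. arXiv:2602.13560.
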